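# Fundamental Limits of Cooperative Wideband Localization: Short Variational Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of a cooperative location-aware network is limited by the Fisher information in its received waveforms. Shen, Wymeersch, and Win determined the structure of this information and derived scaling laws for the squared position error bound (SPEB). We give short, self-contained proofs of both results by treating equivalent Fisher information as the minimum of a quadratic form. The structure theorem follows by minimizing one link at a time. The scaling laws follow from a scalar minimization and the inequalities of Chebyshev and Markov, with one argument for dense and extended networks. That argument also allows unbounded fading and agents near the boundary, and it gives the exact leading constant whenever the SPEB tends to zero. Two cases of the original law for extended networks are false as printed, and we prove their corrected forms.

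## I. Introduction

In a location-aware network, agents infer their positions from radio signals. Some of these signals come from anchors, whose positions are known. Where anchors are scarce, agents can also range to one another. Such cooperation couples all the unknown positions, and each multipath channel adds further unknowns, so the Fisher information matrix (FIM) becomes very large.

Building on [2], Shen, Wymeersch, and Win [1] analyzed this matrix. Their central result [1, Thm. 1] expresses the equivalent FIM (EFIM) of the positions as a sum of rank-one terms, one per waveform. Its principal consequences are the scaling laws for random networks [1, Thms. 5 and 6]. The structure theorem is proved there by computing four block matrices and combining them. The scaling laws use two auxiliary network EFIMs, two lemmas on order statistics, and a double sum over pairs of angles, followed by a further argument for extended networks.

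The framework was later extended to navigation [3], [4]. Related work connects localization error with rigidity matrices [5], electrical networks [6], [7], and random walks [8]. Ekambaram *et al.* [9] applied the law of large numbers to the entries of the FIM, for links of equal quality and without boundary effects. We know of no proof of the scaling laws in the model of [1] other than the original.

Our tools are not new. The variational form of the Schur complement is classical [10], and it is known in statistics that efficient information adds over independent experiments with separate nuisance parameters [11], [12]. Three ideas come from [1] itself: comparing neighbors with anchors, discarding the links among neighbors, and estimating a second moment, which [1] does for the trace of the EFIM. Here the second moment is applied to the whole matrix, and the cost of uncertain neighbors is reduced to one scalar. These two steps remove the need for order statistics and auxiliary network matrices. The paper contributes the following.

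- We prove the structure theorem, including its formula for the ranging information intensity (RII), by one separable minimization. Theorems 2–4 of [1] follow as corollaries.
- We prove the scaling laws for dense and extended networks together, and we identify the leading constant.
- We correct an exponent in [1, Thm. 6] and show that its bounded case holds only in the sense of tightness.

No result of [1] or [2] is assumed. Section II fixes the model, Section III evaluates the EFIM, Section IV gives the scaling laws, and Section V concludes. The main proofs are in Appendices A–C.

*Notation:* $\mathbf A\preceq\mathbf B$ means that $\mathbf B-\mathbf A$ is positive semidefinite, and $\|\cdot\|$ is the Euclidean or operator norm. We write $X\lesssim Y$ if $X\le CY$ in all sufficiently large networks, where $C$ depends only on the fixed model parameters. We write $X\asymp Y$ if also $Y\lesssim X$. For matrices, these symbols refer to the order $\preceq$.

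## II. System Model

This section recalls the setting of [1].

### A. Signal Model

Let $\mathcal N_{\rm a}=\{1,\dots,N_{\rm a}\}$ be the set of agents, let $\mathcal N_{\rm b}$ be a set of $N_{\rm b}$ anchors, and put $N=N_{\rm a}+N_{\rm b}$. The nodes have distinct positions $\mathbf p_k\in\mathbb R^2$. Define

$$d_{kj}=\|\mathbf p_k-\mathbf p_j\|,\qquad \mathbf q_{kj}=(\mathbf p_k-\mathbf p_j)/d_{kj}.$$

A *link* is an ordered pair $(k,j)$ such that agent $k$ receives from node $j$ the waveform

$$r_{kj}(t)=\sum_{l=1}^{L_{kj}}\alpha_{kj}^{(l)}s\big(t-\tau_{kj}^{(l)}\big)+z_{kj}(t),\qquad \tau_{kj}^{(l)}=\frac{d_{kj}+b_{kj}^{(l)}}{c}.$$

Here $s$ is a known pulse, $c$ is the propagation speed, and the $z_{kj}$ are independent white Gaussian noises of spectral density $N_0/2$. The observation interval contains all the pulses.

The channel parameters of a link are $\boldsymbol\kappa_{kj}=[\,b_{kj}^{(1)}\ \alpha_{kj}^{(1)}\ b_{kj}^{(2)}\ \alpha_{kj}^{(2)}\cdots]^{\rm T}$. On a line-of-sight (LOS) link, $b_{kj}^{(1)}$ is known to be zero. The law of the waveform depends on the parameters only through the vector of delays and scaled amplitudes

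$$\tilde{\boldsymbol\kappa}_{kj}=(d_{kj}\mathbf l+\boldsymbol\kappa_{kj})/c,\qquad \mathbf l=[\,1\ 0\ \cdots\ 1\ 0\,]^{\rm T}.\tag{1}$$

### B. Joint PDF and Error Bound

Let $\boldsymbol\theta$ consist of the vector $\mathbf P$ of agent positions and all the $\boldsymbol\kappa_{kj}$. Given the positions, the channels are independent, and each has a prior that depends only on the length of its link. Without a prior on $\mathbf P$, the joint log-density is therefore $\sum_{(k,j)}h_{kj}$, where

$$h_{kj}=\ln f(\mathbf r_{kj}\mid\tilde{\boldsymbol\kappa}_{kj})+\ln f(\boldsymbol\kappa_{kj}\mid d_{kj}).\tag{2}$$

Deterministic parameters are omitted from the prior.

Let $\boldsymbol\Psi_{kj}$ be the expected negative Hessian of the first term of (2) in $\tilde{\boldsymbol\kappa}_{kj}$. Let $\boldsymbol\Xi_{kj}$ be that of the second term in $(d_{kj},\boldsymbol\kappa_{kj})$, with blocks $\Xi_{dd}$, $\boldsymbol\Xi_{\kappa d}$, and $\boldsymbol\Xi_{\kappa\kappa}$. We assume the usual regularity conditions of the information inequality, under which scores have mean zero and these matrices are positive semidefinite.

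The FIM $\mathbf J_{\boldsymbol\theta}$ is the expected negative Hessian of the joint log-density. The SPEB $\mathcal P(\mathbf p_k)$ is the trace of the $2\times2$ diagonal block of $\mathbf J_{\boldsymbol\theta}^{-1}$ that belongs to $\mathbf p_k$.

## III. Evaluation of the EFIM

We first write the EFIM as a minimum and then evaluate it for the network.

### A. Equivalent Fisher Information as a Minimum

**Definition 1 (EFIM [2]).** If two groups of parameters have FIM $\begin{bmatrix}\mathbf A&\mathbf B\\ \mathbf B^{\rm T}&\mathbf C\end{bmatrix}\succeq\mathbf 0$, the EFIM of the first group is $\mathbf J_{\rm e}=\mathbf A-\mathbf B\mathbf C^{-1}\mathbf B^{\rm T}$.

Completing the square gives

$$\mathbf x^{\rm T}\mathbf J_{\rm e}\mathbf x=\min_{\mathbf y}\big\{\mathbf x^{\rm T}\mathbf A\mathbf x+2\mathbf x^{\rm T}\mathbf B\mathbf y+\mathbf y^{\rm T}\mathbf C\mathbf y\big\}.\tag{3}$$

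For singular $\mathbf C$, the same holds with the pseudoinverse, since semidefiniteness puts the range of $\mathbf B^{\rm T}$ inside that of $\mathbf C$.

By (3), parameters can be eliminated in stages. Block inversion gives $\mathcal P(\mathbf p_k)=\operatorname{tr}\{\mathbf J_{\rm e}(\mathbf p_k)^{-1}\}$. We use this formula also when $\mathbf J_{\boldsymbol\theta}$ is singular, with value $+\infty$ if $\mathbf J_{\rm e}(\mathbf p_k)$ is singular.

As in [1], a known parameter is assigned infinite prior information. This adds $ty_i^2$ to the form in (3) with $t\to\infty$, which amounts to imposing $y_i=0$.

### B. Structure of the Network Information

**Theorem 1** ([1, Thm. 1]). *Suppose that there is no prior on $\mathbf P$. For $\mathbf x=(\mathbf x_k)_{k\in\mathcal N_{\rm a}}\in\mathbb R^{2N_{\rm a}}$, set $\mathbf x_j=\mathbf 0$ at every anchor $j$. Then*

$$Q(\mathbf x):=\mathbf x^{\rm T}\mathbf J_{\rm e}(\mathbf P)\mathbf x=\sum_{(k,j)}\lambda_{kj}\big[\mathbf q_{kj}^{\rm T}(\mathbf x_k-\mathbf x_j)\big]^2.\tag{4}$$

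*With link indices suppressed and $\mathbf v=\boldsymbol\Psi\mathbf l+c^2\boldsymbol\Xi_{\kappa d}$, the RII is*

$$\lambda=\frac1{c^2}\Big[\mathbf l^{\rm T}\boldsymbol\Psi\mathbf l+c^2\Xi_{dd}-\mathbf v^{\rm T}(\boldsymbol\Psi+c^2\boldsymbol\Xi_{\kappa\kappa})^{-1}\mathbf v\Big]\ge0.\tag{5}$$

*Equivalently, put $\lambda_{kj}=0$ for absent links and define*

$$\mathbf J_k^{\rm A}=\sum_{j\in\mathcal N_{\rm b}}\lambda_{kj}\mathbf q_{kj}\mathbf q_{kj}^{\rm T},\qquad \mathbf C_{kj}=(\lambda_{kj}+\lambda_{jk})\mathbf q_{kj}\mathbf q_{kj}^{\rm T}.$$

*Then $\mathbf J_{\rm e}(\mathbf P)$ has diagonal blocks $\mathbf J_k^{\rm A}+\sum_{j\in\mathcal N_{\rm a}\setminus\{k\}}\mathbf C_{kj}$ and off-diagonal blocks $-\mathbf C_{kj}$.*

*Proof:* Given in Appendix A. ∎

**Corollary 1** ([1, Thm. 2]). *If there is also no channel prior, then $\lambda=0$ on non-LOS links, and on LOS links*

$$\lambda=\frac{8\pi^2\beta^2}{c^2}(1-\chi)\,\mathsf{SNR}^{(1)}.$$

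*Here $\beta^2=\int (s')^2/(4\pi^2\int s^2)$ is the squared effective bandwidth and $\mathsf{SNR}^{(1)}=|\alpha^{(1)}|^2\int s^2/N_0$. The coefficient $\chi\in[0,1]$ depends only on the first cluster of overlapping paths.*

**Corollary 2** ([1, Thms. 3 and 4]). *If $\mathbf P$ has a prior with information matrix $\boldsymbol\Xi_{\mathbf P}$, then*

$$Q(\mathbf x)=\mathbf x^{\rm T}\boldsymbol\Xi_{\mathbf P}\mathbf x+\sum_{(k,j)}(\mathbf x_k-\mathbf x_j)^{\rm T}\mathbf R_{kj}(\mathbf x_k-\mathbf x_j),$$

*with $\mathbf R_{kj}$ given by (15). An agent with infinite prior position information acts as an anchor: the EFIM of the other agents is obtained by deleting its rows and columns.*

*Proof:* Both corollaries are proved in Appendix D. ∎

## IV. Geometric Bounds and Scaling Laws

The form (4) is the energy of a network of springs with stiffnesses $\lambda_{kj}$, pinned at the anchors. By (3), the EFIM of agent 1 gives the least energy needed to displace that agent:

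$$\mathbf u^{\rm T}\mathbf J_{\rm e}(\mathbf p_1)\mathbf u=\min\{Q(\mathbf x):\mathbf x_1=\mathbf u\}.\tag{6}$$

We bound this minimum for an arbitrary network and then turn to random networks.

### A. Bounds for Cooperative Localization

Put $\nu_j=\lambda_{1j}$ for an anchor $j$ and $\nu_j=\lambda_{1j}+\lambda_{j1}$ for an agent $j\ne1$. Let $m_j$ be the least eigenvalue of $\mathbf J_j^{\rm A}$. With $0/0=0$, define

$$\mathbf M=\sum_{j\ne1}\nu_j\mathbf q_{1j}\mathbf q_{1j}^{\rm T},\qquad \Delta=\sum_{j=2}^{N_{\rm a}}\frac{\nu_j^2}{\nu_j+m_j}.$$

**Proposition 1.** *In the setting of Theorem 1, $\mathbf J_1^{\rm A}\preceq\mathbf J_{\rm e}(\mathbf p_1)$ and*

$$\mathbf M-\Delta\mathbf I\ \preceq\ \mathbf J_{\rm e}(\mathbf p_1)\ \preceq\ \mathbf M.\tag{7}$$

*Proof:* Given in Appendix B. ∎

*Remark 1:* The matrix $\mathbf M$ is the information that agent 1 would have if all other positions were known. The scalar $\Delta$ bounds the cost of not knowing them. The proposition is a coarser form of [1, Prop. 4], but it is accurate enough to give the leading constant below.

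### B. Scaling Laws for Random Networks

Place the nodes independently and uniformly in a compact convex region $\mathcal A$ of diameter $R$ and area $|\mathcal A|>0$. Following [1, App. G], let

$$\lambda_{kj}=Z_{kj}\,d_{kj}^{-2b}\,\mathbb 1\{d_{kj}\ge r_0\},$$

where $b>0$ is the amplitude loss exponent and $r_0>0$ is fixed.

The fading variables $Z_{kj}\ge0$ have a common law. They are independent of the positions and independent across pairs of nodes, although $Z_{kj}$ and $Z_{jk}$ may be dependent. They are bounded in [1]. We require only $\mathbb EZ>0$ and $\mathbb EZ^2<\infty$. There are two regimes.

- In a *dense* network, $\mathcal A$ is fixed and is not contained in a disc of radius $r_0$. As in the proof in [1], $N_{\rm b}\to\infty$. The number $N_{\rm a}\ge1$ may vary arbitrarily.
- In an *extended* network, $\mathcal A$ has fixed shape and $R\to\infty$. The densities $N_{\rm a}/|\mathcal A|$ and $N_{\rm b}/|\mathcal A|$ tend to positive constants.

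**Definition 2 (Scaling [1]).** A random quantity $X$ *scales as* $\Theta(f)$ if $\mathbb P\{c_1f\le X\le c_2f\}\to1$ for some constants $0<c_1<c_2<\infty$.

By symmetry it suffices to treat agent 1. Write $\mathcal P=\mathcal P(\mathbf p_1)$ for its cooperative SPEB and $\mathcal P^{\rm A}=\operatorname{tr}\{(\mathbf J_1^{\rm A})^{-1}\}$ for its non-cooperative SPEB. The results below hold conditionally on $\mathbf p_1$, uniformly over $\mathbf p_1\in\mathcal A$.

**Theorem 2** ([1, Thm. 5]). *In dense networks, $\mathcal P^{\rm A}$ scales as $\Theta(1/N_{\rm b})$ and $\mathcal P$ scales as $\Theta(1/N)$. If $Z$ is bounded, the exceptional probabilities decay exponentially in $N_{\rm b}$.*

**Theorem 3** ([1, Thm. 6], corrected). *In extended networks:*

1. *If $0<b<1$, then $\mathcal P^{\rm A}$ scales as $\Theta(1/N_{\rm b}^{1-b})$ and $\mathcal P$ as $\Theta(1/N^{1-b})$.*
2. *If $b=1$, then $\mathcal P^{\rm A}$ scales as $\Theta(1/\log N_{\rm b})$ and $\mathcal P$ as $\Theta(1/\log N)$.*
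3. *If $b>1$, then for every $\epsilon>0$ there are $0<c_1<c_2<\infty$ such that $\mathbb P\{c_1\le\mathcal P\le\mathcal P^{\rm A}\le c_2\}\ge1-\epsilon$ in all sufficiently large networks.*

The proof also gives the leading constant. Let $\mathbf K(\mathbf p)=\mathbb E\{\lambda_{1j}\mathbf q_{1j}\mathbf q_{1j}^{\rm T}\mid\mathbf p_1=\mathbf p\}$ be the mean information of one link.

**Theorem 4.** *In dense networks, and in extended networks with $b\le1$,*

$$\frac{N_{\rm b}\,\mathcal P^{\rm A}}{\operatorname{tr}\{\mathbf K(\mathbf p_1)^{-1}\}}\to1,\qquad \frac{(N_{\rm b}+2N_{\rm a}-2)\,\mathcal P}{\operatorname{tr}\{\mathbf K(\mathbf p_1)^{-1}\}}\to1$$

*in probability.*

*Proof:* Theorems 2–4 are proved together in Appendix C. ∎

*Remark 2:* In the regimes of Theorem 4, a waveform exchanged with an agent is asymptotically worth as much as one received from an anchor. Cooperation therefore divides the SPEB by a factor asymptotic to $1+2N_{\rm a}/N_{\rm b}$.

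*Remark 3:* The following points compare these statements with the arXiv version of [1]. The counterexamples are in Appendix E.

- For $b<1$, the exponent is printed in [1] as $b-1$, which would make the SPEB grow with the network. The mean RII computed in [1, App. G] agrees with the exponent $1-b$ above.
- For $b>1$, [1] asserts $\Theta(1)$ in the sense of Definition 2. This is false, because $c_2$ must depend on $\epsilon$.
- For $b=1$, a remark in [1] gives the exceptional probability as $\exp(-(\log N)^2/8)/\log N$, using a normal approximation. That rate is also false. Our proof gives $O(1/\log N)$, which we do not claim is optimal.
- The hypothesis $N_{\rm b}\to\infty$ in Theorem 2 cannot be replaced by $N\to\infty$.

## V. Conclusion

We have derived the structure and scaling of cooperative localization information from the minimum principle (3). Channel parameters can be eliminated link by link because each appears in only one term. In a dense network, or an extended one with $b\le1$, the information of an agent equals a sum of independent rank-one matrices up to a loss of smaller order. Two moment estimates then determine both the order of the SPEB and its leading constant.

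## Appendix A: Proof of Theorem 1

Move $\boldsymbol\theta$ along a straight line, with velocity $\mathbf x_k$ for $\mathbf p_k$ and $\mathbf y_{kj}$ for $\boldsymbol\kappa_{kj}$. Then $d_{kj}$ has velocity $\delta_{kj}=\mathbf q_{kj}^{\rm T}(\mathbf x_k-\mathbf x_j)$.

Differentiate (2) twice along this line. The acceleration of $d_{kj}$ multiplies the score $\partial h_{kj}/\partial d_{kj}$, which has mean zero. By (1), the quadratic form of $\mathbf J_{\boldsymbol\theta}$ is therefore $\sum_{(k,j)}F_{kj}(\delta_{kj},\mathbf y_{kj})$, where

$$F(\delta,\mathbf y)=\frac1{c^2}(\delta\mathbf l+\mathbf y)^{\rm T}\boldsymbol\Psi(\delta\mathbf l+\mathbf y)+\begin{bmatrix}\delta\\ \mathbf y\end{bmatrix}^{\rm T}\boldsymbol\Xi\begin{bmatrix}\delta\\ \mathbf y\end{bmatrix}.\tag{8}$$

Each $\mathbf y_{kj}$ occurs in only one summand, so (3) gives

$$Q(\mathbf x)=\sum_{(k,j)}\min_{\mathbf y}F_{kj}(\delta_{kj},\mathbf y).$$

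Applying (3) to the nonnegative form (8) gives $\min_{\mathbf y}F(\delta,\mathbf y)=\lambda\delta^2$, with $\lambda$ as in (5). This proves (4), and expanding the squares gives the blocks. ∎

## Appendix B: Proof of Proposition 1

Taking $\mathbf x_j=\mathbf 0$ for all $j\ne1$ in (6) gives the upper bound.

For the lower bounds, let $\mathbf x_1=\mathbf u$, and put $s_j=\mathbf q_{1j}^{\rm T}\mathbf u$ and $t_j=\mathbf q_{1j}^{\rm T}\mathbf x_j$. Drop from (4) the links among agents $2,\dots,N_{\rm a}$. Since $\mathbf x_j^{\rm T}\mathbf J_j^{\rm A}\mathbf x_j\ge m_jt_j^2$,

$$Q(\mathbf x)\ge\mathbf u^{\rm T}\mathbf J_1^{\rm A}\mathbf u+\sum_{j=2}^{N_{\rm a}}\big[\nu_j(s_j-t_j)^2+m_jt_j^2\big].$$

The brackets are nonnegative, so $\mathbf J_{\rm e}(\mathbf p_1)\succeq\mathbf J_1^{\rm A}$. The minimum of the $j$th bracket over $t_j$ is

$$\nu_js_j^2-\frac{\nu_j^2}{\nu_j+m_j}\,s_j^2 .$$

Summing and using $s_j^2\le\|\mathbf u\|^2$ gives $Q(\mathbf x)\ge\mathbf u^{\rm T}\mathbf M\mathbf u-\Delta\|\mathbf u\|^2$. ∎

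## Appendix C: Proof of the Scaling Laws

All probabilities and expectations are conditional on $\mathbf p_1$. In dense networks, set $g(n)=n$. In extended networks, set $g(n)=n^{1-b}$, $\log n$, or $1$ for $b<1$, $b=1$, or $b>1$, respectively.

**Lemma 1.** *For $n\in\{N_{\rm b},N\}$, we have $n\mathbf K(\mathbf p)\asymp g(n)\mathbf I$, uniformly in $\mathbf p\in\mathcal A$.*

*Proof:* Let $\mathbf u$ be a unit vector. In the dense case, $\mathbf u^{\rm T}\mathbf K(\mathbf p)\mathbf u$ is continuous in $(\mathbf p,\mathbf u)$ by bounded convergence. It is positive, because the part of $\mathcal A$ farther than $r_0$ from $\mathbf p$ has positive area while a line has none. Compactness gives $\mathbf K(\mathbf p)\asymp\mathbf I$.

In the extended case, every $\mathbf p\in\mathcal A$ is the apex of a sector in $\mathcal A$ of radius $aR$ and opening $\omega\in(0,\pi)$, where $a$ and $\omega$ depend only on the shape.¹ Also, $\mathcal A$ lies within distance $R$ of $\mathbf p$. Let $\mathbf q$ be the unit vector from $\mathbf z$ to $\mathbf p$. For any function $\psi\ge0$, polar coordinates give

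$$\frac{\omega-\sin\omega}{2}\int_0^{aR}\!\psi(r)\,r\,dr\ \le\int_{\mathcal A}\psi(\|\mathbf p-\mathbf z\|)(\mathbf u^{\rm T}\mathbf q)^2\,d\mathbf z\ \le\ \pi\int_0^R\!\psi(r)\,r\,dr.\tag{9}$$

For $\psi(r)=r^{-2b}\mathbb 1\{r\ge r_0\}$, the middle term is $|\mathcal A|\,\mathbf u^{\rm T}\mathbf K(\mathbf p)\mathbf u/\mathbb EZ$, and both outer terms are of order $g(R^2)$. The lemma follows because $n\asymp|\mathcal A|\asymp R^2$. ∎

¹ Choose a disc of radius $2aR$ in $\mathcal A$. If $\mathbf p$ is within $aR$ of its center, any sector of radius $aR$ will do. Otherwise, take the triangle with apex $\mathbf p$ whose base is the diameter perpendicular to the line from $\mathbf p$ to the center. It contains such a sector with $\omega=2\arctan 2a$.

**Lemma 2.** *Let $\mathbf S=\sum_jw_j\mathbf q_j\mathbf q_j^{\rm T}$ have independent summands, with $\|\mathbf q_j\|=1$, $w_j\ge0$, and $\mathbb Ew_j^2\lesssim\mathbb Ew_j$. If $\mathbb E\mathbf S\asymp\gamma\mathbf I$, then for all $\epsilon>0$,*

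$$\mathbb P\{\|\mathbf S-\mathbb E\mathbf S\|>\epsilon\gamma\}\lesssim\frac1{\epsilon^2\gamma}.$$

*Proof:* The squared operator norm is at most the sum of the squared entries. Adding the variances of the entries gives

$$\mathbb E\|\mathbf S-\mathbb E\mathbf S\|^2\le\sum_j\mathbb Ew_j^2\lesssim\operatorname{tr}\mathbb E\mathbf S\lesssim\gamma .$$

Now apply Chebyshev's inequality. ∎

The weights $\lambda_{kj}$ satisfy the moment condition, since $\mathbb E\lambda_{kj}^2\le r_0^{-2b}(\mathbb EZ^2/\mathbb EZ)\,\mathbb E\lambda_{kj}$, even conditionally on any of the positions. So do the weights $\nu_j$, by $(x+y)^2\le2x^2+2y^2$.

### A. Dense Networks and Extended Networks with $b\le1$

Write $g_{\rm b}=g(N_{\rm b})$ and $g=g(N)$. Both tend to infinity.

*Non-cooperative case:* Given $\mathbf p_j$, the matrix $\mathbf J_j^{\rm A}$ has independent summands and mean $N_{\rm b}\mathbf K(\mathbf p_j)\asymp g_{\rm b}\mathbf I$. By Lemma 2,

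$$\mathbb P\big\{\|\mathbf J_j^{\rm A}-N_{\rm b}\mathbf K(\mathbf p_j)\|>\epsilon g_{\rm b}\mid\mathbf p_j\big\}\lesssim\frac1{\epsilon^2g_{\rm b}}.\tag{10}$$

Outside this event, $\mathbf J_j^{\rm A}$ lies between $1-O(\epsilon)$ and $1+O(\epsilon)$ times its mean. Taking $j=1$, inverting, and taking traces proves the scaling of $\mathcal P^{\rm A}$ and its limit in Theorem 4. Fixing a small $\epsilon$ also gives a constant $a_0>0$ such that

$$\mathbb P\{m_j<a_0g_{\rm b}\mid\mathbf p_j\}\lesssim1/g_{\rm b}.\tag{11}$$

*Cooperative case:* Each term of $\Delta$ satisfies

$$\frac{\nu_j^2}{\nu_j+m_j}\le\frac{\nu_j^2}{a_0g_{\rm b}}+\nu_j\mathbb 1\{m_j<a_0g_{\rm b}\}.\tag{12}$$

Given $\mathbf p_1$ and $\mathbf p_j$, the variable $\nu_j$ depends only on the fading between agents 1 and $j$. The variable $m_j$ depends only on the anchor positions and the fading on the anchor links of $j$. The two are therefore conditionally independent, and (11) shows that the right side of (12) has mean $\lesssim\mathbb E\nu_j/g_{\rm b}$.

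The matrix $\mathbf M$ has independent summands and mean $(N_{\rm b}+2N_{\rm a}-2)\mathbf K(\mathbf p_1)\asymp g\mathbf I$. Hence

$$\mathbb E\Delta\lesssim\frac{\operatorname{tr}\mathbb E\mathbf M}{g_{\rm b}}\lesssim\frac g{g_{\rm b}}.\tag{13}$$

Apply Lemma 2 to $\mathbf M$ and Markov's inequality to $\Delta$. By (7),

$$\mathbb P\big\{\|\mathbf J_{\rm e}(\mathbf p_1)-\mathbb E\mathbf M\|>2\epsilon g\big\}\lesssim\frac1{\epsilon^2g}+\frac1{\epsilon g_{\rm b}}\to0.\tag{14}$$

Inverting and taking traces as before proves the scaling of $\mathcal P$ and its limit in Theorem 4.

*Exponential decay:* Suppose that the network is dense and $Z$ is bounded. Hoeffding's inequality [13] states that a sum of $n$ independent variables in $[-B,B]$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2nB^2)}$. Use it entrywise in place of Lemma 2. For fixed $\epsilon$, the bounds in (10) and (11), and the bound for $\mathbf M$, become $O(e^{-a_1N_{\rm b}})$ for some $a_1>0$.

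The first terms on the right of (12) now have a sum that is always $O(N/N_{\rm b})$. The second terms have total mean $O(Ne^{-a_1N_{\rm b}})$. By Markov's inequality, the probability in (14) is $O(e^{-a_1N_{\rm b}})$. ∎

### B. Extended Networks with $b>1$

By Proposition 1,

$$1/\operatorname{tr}\mathbf M\le\mathcal P\le\mathcal P^{\rm A}\le2/m_1 .$$

Lemma 1 gives $\mathbb E\operatorname{tr}\mathbf M\lesssim1$, so Markov's inequality supplies $c_1$.

For $c_2$, fix $D\ge2r_0$. Form $\mathbf S$ from the anchor links of agent 1, with weights $w_j=Z_{1j}\mathbb 1\{r_0\le d_{1j}\le D\}$. Then $\mathbf J_1^{\rm A}\succeq D^{-2b}\mathbf S$. Once $aR\ge D$, (9) gives $\mathbb E\mathbf S\asymp D^2\mathbf I$, with constants independent of $D$. By Lemma 2, $m_1\gtrsim D^{2-2b}$ outside an event of probability $O(D^{-2})$. Choosing $D$ large completes the proof. ∎

## Appendix D: Proof of Corollaries 1 and 2

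### A. Proof of Corollary 1

Without a channel prior, (8) gives $\lambda=c^{-2}\min_{\mathbf y}(\mathbf l+\mathbf y)^{\rm T}\boldsymbol\Psi(\mathbf l+\mathbf y)$. On a non-LOS link, $\mathbf y=-\mathbf l$ gives zero. On a LOS link, the first coordinate of $\mathbf l+\mathbf y$ is fixed at 1 and the others are free.

In white Gaussian noise, $\boldsymbol\Psi$ is $2/N_0$ times the Gram matrix of the derivatives of the noiseless waveform with respect to $\tilde{\boldsymbol\kappa}$. These derivatives are $-\alpha^{(l)}s'(t-\tau^{(l)})$ and $c\,s(t-\tau^{(l)})$. Thus $\lambda$ is $2/(N_0c^2)$ times the squared distance from the first derivative to the span of the others. That squared distance is

$$(1-\chi)\,|\alpha^{(1)}|^2\int(s')^2,$$

where $\chi$ is the squared cosine of the angle between the function and the span. This gives the stated formula. Paths outside the first cluster have supports disjoint from those inside it, so they do not affect $\chi$. ∎

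### B. Proof of Corollary 2

Write (8) as $A\delta^2+2\delta\mathbf B\mathbf y+\mathbf y^{\rm T}\mathbf C\mathbf y$. With a position prior, the quadratic form of $\mathbf J_{\boldsymbol\theta}$ found in Appendix A is averaged over $\mathbf P$, and $\mathbf x^{\rm T}\boldsymbol\Xi_{\mathbf P}\mathbf x$ is added. Each averaged summand is a quadratic form in $(\mathbf x_k-\mathbf x_j,\mathbf y_{kj})$. Minimizing it over $\mathbf y_{kj}$ by (3) leaves the matrix

$$\mathbf R=\mathbb E_{\mathbf P}\{A\,\mathbf q\mathbf q^{\rm T}\}-\mathbb E_{\mathbf P}\{\mathbf q\mathbf B\}\,\big(\mathbb E_{\mathbf P}\mathbf C\big)^{-1}\,\mathbb E_{\mathbf P}\{\mathbf B^{\rm T}\mathbf q^{\rm T}\}.\tag{15}$$

Infinite prior information on $\mathbf p_k$ imposes $\mathbf x_k=\mathbf 0$. This is the convention for an anchor, and it deletes the rows and columns of agent $k$. ∎

## Appendix E: Counterexamples for Remark 3

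These examples are not used in the proofs above.

### A. Fixed Constants for $b>1$

Fix $D\ge r_0$. The probability that no other node lies within distance $D$ of agent 1 is at least $(1-\pi D^2/|\mathcal A|)^N$, which has a positive limit.

Given this event, the other nodes are independent, with density at most $2/|\mathcal A|$ in large networks. The conditional mean of $\operatorname{tr}\mathbf M$ is thus $\lesssim\int_D^\infty r^{1-2b}dr\lesssim D^{2-2b}$. By Markov's inequality, $\mathcal P^{\rm A}\ge\mathcal P\gtrsim D^{2b-2}$ with conditional probability at least $1/2$. Since $D$ is arbitrary, $\liminf\mathbb P\{\mathcal P>c_2\}>0$ for every $c_2$.

### B. Exceptional Probability for $b=1$

Divide the sector of Lemma 1 at $\mathbf p_1$ into three equal angles. Take the parts of the two outer thirds with $r_0\le r\le2r_0$. An anchor falls in a given part and has $Z_{1j}\ge\mathbb EZ$ with probability $p\asymp1/N_{\rm b}$. For $2\le n\le N_{\rm b}/2$, each part receives exactly $n$ such anchors with probability at least

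$$\binom{N_{\rm b}}{2n}p^{2n}(1-2p)^{N_{\rm b}}\ge e^{-O(n\log n)}.$$

Directions from different parts make an angle in $[\omega/3,\omega]$, so pairing these anchors gives $m_1\gtrsim n$. For any $c_1>0$, take $n=\lceil C\log N\rceil$ with $C$ large. Then $\mathcal P\le\mathcal P^{\rm A}<c_1/\log N$ with probability at least $e^{-O(\log N\log\log N)}$. This is much larger than $e^{-(\log N)^2/8}$.

### C. Dense Networks with Finitely Many Anchors

Fix $N_{\rm b}$ and let $N_{\rm a}\to\infty$. Choose $\mathbf z\in\mathcal A$ with $\|\mathbf p_1-\mathbf z\|\ge R/2$. For each $\eta>0$, all the anchors lie within $\eta$ of $\mathbf z$ with a positive probability that does not depend on $N_{\rm a}$.

On that event, let $\mathbf x_k$ be $\mathbf p_k-\mathbf z$ rotated by a right angle, for every agent $k$. Links between agents contribute nothing to (4), and each anchor link contributes at most $\lambda_{kj}\eta^2$. By Markov's inequality, $Q(\mathbf x)\lesssim\eta^2N$ with conditional probability at least $1/2$. Then (6) gives

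$$\mathcal P\ge\|\mathbf x_1\|^2/Q(\mathbf x)\gtrsim1/(\eta^2N).$$

Since $\eta$ is arbitrary, $\mathcal P$ does not scale as $\Theta(1/N)$.

## References

[1] Y. Shen, H. Wymeersch, and M. Z. Win, "Fundamental limits of wideband localization—Part II: Cooperative networks," *IEEE Trans. Inf. Theory*, vol. 56, no. 10, 2010. Numbering follows arXiv:1006.0890.

[2] Y. Shen and M. Z. Win, "Fundamental limits of wideband localization—Part I: A general framework," *IEEE Trans. Inf. Theory*, vol. 56, no. 10, pp. 4956–4980, 2010.

[3] Y. Shen, S. Mazuelas, and M. Z. Win, "Cooperative network navigation: Fundamental limit and its geometrical interpretation," arXiv:1112.3599.

[4] M. Z. Win, Y. Shen, and W. Dai, "A theoretical foundation of network localization and navigation," *Proc. IEEE*, vol. 106, no. 7, 2018.

[5] J. Le Ny and S. Chauvière, "Localizability-constrained deployment of mobile robotic networks with noisy range measurements," arXiv:1801.04816.

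[6] P. Barooah and J. P. Hespanha, "Error scaling laws for linear optimal estimation from relative measurements," arXiv:0904.2863.

[7] B. Zhou, Q. Chen, P. Xiao, and L. Zhao, "On the spatial error propagation characteristics of cooperative localization in wireless networks," *IEEE Trans. Veh. Technol.*, vol. 66, no. 2, 2017.

[8] Y. Xiong, N. Wu, Y. Shen, and M. Z. Win, "Cooperative localization in massive networks," *IEEE Trans. Inf. Theory*, vol. 68, no. 2, 2022.

[9] V. N. Ekambaram, K. Ramchandran, and R. Sengupta, "Collaborative high accuracy localization in mobile multipath environments," arXiv:1206.2959.

[10] W. N. Anderson, Jr. and G. E. Trapp, "Shorted operators. II," *SIAM J. Appl. Math.*, vol. 28, no. 1, 1975.

[11] A. Kagan and C. R. Rao, "Some properties and applications of the efficient Fisher score," *J. Statist. Plann. Inference*, vol. 116, 2003.

[12] E. Slud, I. Vonta, and A. Kagan, "Combining estimators of a common parameter across samples," *Statist. Theory Relat. Fields*, 2018, doi:10.1080/24754269.2018.1530903.

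[13] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, pp. 13–30, 1963.
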